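\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Graph}{Gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dimAreg}{\dim_{A,reg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Graphs of maximal Assouad spectrum]{On H\"older and Sobolev graphs of maximal Assouad spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp bound of Chrontsios-Garitsis and Tyson for the Assouad spectrum of an $\alpha$-H\"older graph. The bound is attained by the function $\dist(x,K)^\alpha$, where $K$ is one explicit countable set that serves for every exponent $\alpha$ and every value of the spectrum parameter. The proof uses no nowhere differentiable function, iterative construction, infinite series or category argument. The same count gives the sharp bound for Sobolev graphs.
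\end{abstract}

\maketitle

\section{Introduction}

The regularity of a function $f:I\to\R$ limits the size of its graph $\Graph(f)=\{(x,f(x)):x\in I\}$. In the classical example, an $\alpha$-H\"older graph has upper box dimension at most $2-\alpha$, and functions of Weierstrass type attain this value \cite[Chapter 11]{Falconer}.

This paper concerns the corresponding statement for the {\bf Assouad spectrum} $\dim_A^\theta$ of Fraser and Yu \cite{FY} and for its {\bf regularization} $\dimAreg^\theta$. The spectrum measures how many sets of diameter $r$ it takes to cover the most crowded piece of size $r^\theta$; see Section \ref{sec:background}. Here the classical functions need not be extremal. Certain Takagi and Weierstrass graphs even have Assouad dimension less than $2$ \cite{ABK,CG}. The optimal bound was found by Chrontsios-Garitsis and Tyson, whose main result \cite[Theorems 1.1 and 1.2]{CT} consists of the next two statements.

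\begin{theorem}\label{th:holder-upper}
Let $0<\alpha\le1$, and let $f$ be a real-valued $\alpha$-H\"older function on an interval $I$. For $0<\theta<\alpha$,
\[
\dimAreg^\theta\Graph(f)\le\frac{2-\alpha-\theta}{1-\theta}.
\]
\end{theorem}

Nearly all of the work lies in showing that one function attains this bound for every $\theta$. We state that result with our example included. For each $n\ge1$, divide $I_n=[\frac1{n+1},\frac1n]$ into $2^n$ equal intervals. Let $K$ consist of $0$ and the endpoints of all these intervals.

\begin{theorem}\label{th:holder-sharp}
Let $0<\alpha<1$. The function $f(x)=\dist(x,K)^\alpha$ is $\alpha$-H\"older on $[0,1]$, and
\begin{equation}\label{eq:sharp}
\dim_A^\theta\Graph(f)=\dimAreg^\theta\Graph(f)=\frac{2-\alpha-\theta}{1-\theta}
\qquad\text{whenever }0<\theta<\alpha.
\end{equation}
\end{theorem}

We know of three earlier proofs that an $\alpha$-H\"older function satisfying \eqref{eq:sharp} exists. The original one \cite{CT} starts from a function with two-sided oscillation bounds and reflects its graph repeatedly into an inductively chosen sequence of squares. It then follows both bounds through the reflections. Feng and Fraser \cite[Theorem 2.3]{FF} show that a typical function in the little H\"older space is extremal. They insert zigzags fitted to a given $\theta$, estimate the H\"older norm of the perturbation case by case, and use Baire category. Xiong and Luo \cite[Theorem 1.3]{XL} use series $\sum b_n^{-\alpha}\phi(b_nx+t_n)$ with very rapidly growing frequencies. They estimate the tails and two derivatives of the partial sums, and then count near critical points of the partial sums. For related work on such series, see \cite{YSLL}.

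Our proof shares several ideas with these and other papers. The aim of keeping oscillations of size $r^\alpha$ inside a square of size $r^\theta$ comes from \cite{CT}. The closest argument is \cite[Lemma 3.3]{FF}, which achieves this aim with a row of equal teeth. Teeth over a subdivision of $I_n$ into $n$, or $n^k$, equal parts appear in nonporous graphs due to Goffman and DiMarco; see \cite[Sections 3 and 5]{DiMarco}.

The simplification comes from two choices. First, a power of a distance function is automatically H\"older, so no gluing or summation has to be checked. Second, the teeth over $I_n$ are exponentially narrow, while $I_n$ is only polynomially short. The same rows of teeth therefore work for every $\theta$, and there is no need to combine examples for different parameters. What remains is a single count.

\medskip

The Sobolev results \cite[Theorems 1.3 and 1.4]{CT} yield to the same treatment. We write $f\in W^{1,p}(I)$ if $f$ is continuous and has a weak derivative in $L^p(I)$, and we read $1/\infty$ as $0$.

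\begin{theorem}\label{th:sobolev-upper}
If $1\le p\le\infty$ and $f\in W^{1,p}(I)$, then for $0<\theta<1$,
\[
\dimAreg^\theta\Graph(f)\le1+\frac{\theta}{(1-\theta)p}.
\]
\end{theorem}

For finite $p$, the right side is less than $2$ exactly when $\theta<p/(p+1)$, and in that range it cannot be lowered.

\begin{theorem}\label{th:sobolev-sharp}
Given $1\le p<\infty$, some $g\in W^{1,p}([0,1])$ satisfies
\[
\dim_A^\theta\Graph(g)=\dimAreg^\theta\Graph(g)=1+\frac{\theta}{(1-\theta)p}
\qquad\text{whenever }0<\theta<\frac p{p+1}.
\]
\end{theorem}

Section \ref{sec:background} contains the definitions and two elementary covering estimates. The H\"older theorems are proved in Section \ref{sec:holder} and the Sobolev theorems in Section \ref{sec:sobolev}. For the two upper bounds we give the column count of \cite{CT} in condensed form and claim no novelty. None of the four proofs relies on a result from the references.

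\section{Background}\label{sec:background}

Let $Q(\bz,R)$ be the closed square $\bz+[-R,R]^2$, and let $N(F,r)$ be the smallest size of a cover of $F\subset\R^2$ by sets of diameter at most $r$. For an interval $J$, let $|J|$ be its length and put $\osc(f,J)=\sup_Jf-\inf_Jf$. The \emph{height} of an arc is the length of its projection to the $y$-axis. Constants implied by $\lesssim$ and $\gtrsim$ are independent of $\bz$, $R$ and $r$.

For $E\subset\R^2$ and $0<\theta<1$, the regularized (or upper) Assouad spectrum $\dimAreg^\theta E$ is the infimum of all $s>0$ such that
\[
N(Q(\bz,R)\cap E,r)\lesssim(R/r)^s
\qquad\text{for all }\bz\in E\text{ and }0<r^\theta\le R<1.
\]
The Assouad spectrum $\dim_A^\theta E$ is defined in the same way, using only the pairs with $R=r^\theta$. Discs in place of squares give the same values: $Q(\bz,R)$ contains the disc of radius $R$ about $\bz$, and $Q(\bz,R)\cap E$ is covered by nine discs of radius $R$ centered in $E$. General accounts are \cite{Fraser,FY}.

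Clearly $\dim_A^\theta E\le\dimAreg^\theta E$. Also, $\dim_A^\theta E\ge s$ as soon as $N(Q(\bz,R)\cap E,r)\gtrsim(R/r)^s$ along some sequence of points $\bz\in E$ and scales $R=r^\theta\to0$, because $R/r\to\infty$ along that sequence.

Both parts of the following lemma are standard; compare \cite[Chapter 11]{Falconer} and \cite[Section 2]{XL}.

\begin{lemma}\label{lem:count}
Let $0<r<R$.
\begin{itemize}
\item[(a)] Let $f:I\to\R$ be continuous and let $\bz=(x,f(x))$. Divide $J=I\cap[x-R,x+R]$ into $M=\lceil2R/r\rceil\le3R/r$ equal intervals $J_i$. Then
\[
N(Q(\bz,R)\cap\Graph(f),r)\le4\sum_{i=1}^M\Bigl(1+\frac{\osc(f,J_i)}r\Bigr).
\]
\item[(b)] If $F\subset\R^2$ contains $m$ arcs of height $h$ at mutual distances greater than $r$, then $N(F,r)\ge mh/r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $|J_i|\le r$, a stack of at most $1+\osc(f,J_i)/r$ squares of side $r$ covers the graph over $J_i$. The four quarters of each square have diameter less than $r$.

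(b) Projection to the $y$-axis shows that each arc requires at least $h/r$ sets of diameter at most $r$. No such set meets two of the arcs.
\end{proof}

\section{Spectra of H\"older graphs}\label{sec:holder}

Fix $0<\theta<\alpha$ and write
\[
\beta=\frac{2-\alpha-\theta}{1-\theta}=1+\frac{1-\alpha}{1-\theta}.
\]
If $r^\theta\le R$, then $1/r\le(R/r)^{1/(1-\theta)}$, and so
\begin{equation}\label{eq:beta}
\frac Rr\,r^{\alpha-1}\le\Bigl(\frac Rr\Bigr)^\beta,
\qquad\text{with equality when }R=r^\theta.
\end{equation}

\subsection{Proof of Theorem \ref{th:holder-upper}}

Let $\bz\in\Graph(f)$ and $0<r^\theta\le R<1$. In Lemma \ref{lem:count}(a) we have $\osc(f,J_i)\lesssim r^\alpha$. Since $r^{\alpha-1}\ge1$, the lemma and \eqref{eq:beta} give
\[
N(Q(\bz,R)\cap\Graph(f),r)\lesssim\frac Rr\,r^{\alpha-1}\le\Bigl(\frac Rr\Bigr)^\beta.
\]
Hence $\dimAreg^\theta\Graph(f)\le\beta$. \qed

\subsection{Proof of Theorem \ref{th:holder-sharp}}

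The function $f$ is $\alpha$-H\"older because
\[
|f(x)-f(y)|\le|\dist(x,K)-\dist(y,K)|^\alpha\le|x-y|^\alpha.
\]
By Theorem \ref{th:holder-upper}, it remains to show that $\dim_A^\theta\Graph(f)\ge\beta$.

Let $a=1/(n+1)$, let $3r=2^{-n}|I_n|$ be the spacing of $K$ in $I_n$, and put $R=r^\theta$. Since $r<2^{-n}$ and $|I_n|=1/(n(n+1))$, we have
\begin{equation}\label{eq:fit}
3r\le R\le|I_n|\qquad\text{for all large }n.
\end{equation}
For such $n$, the graph of $f$ contains the arcs
\[
\Gamma_j=\{(a+3jr+t,\,t^\alpha):0\le t\le r\},
\qquad 0\le j<\lfloor R/(3r)\rfloor,
\]
because $a+3jr$ is the point of $K$ nearest to $a+3jr+t$. These arcs are at least $2r$ apart. They lie over $[a,a+R]$ and rise from the $x$-axis to height $r^\alpha\le r^\theta=R$. They therefore lie in $Q(\bz,R)$, where $\bz=(a,0)\in\Graph(f)$. By Lemma \ref{lem:count}(b) and \eqref{eq:beta},
\[
N(Q(\bz,R)\cap\Graph(f),r)\ge\Bigl\lfloor\frac R{3r}\Bigr\rfloor r^{\alpha-1}
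\ge\frac R{6r}\,r^{\alpha-1}=\frac16\Bigl(\frac Rr\Bigr)^\beta.
\]
Letting $n\to\infty$ completes the proof. \qed

\begin{remark}
For $\alpha\le\theta<1$, the inequalities \eqref{eq:fit} still hold, and now $r^\alpha\ge R$. Cutting the arcs $\Gamma_j$ off at height $R$ gives the lower bound $\frac16(R/r)^2$. Thus $\dim_A^\theta\Graph(f)=2$ for these $\theta$.
\end{remark}

\begin{remark}
The method of \cite{CT} makes a given function extremal while preserving the Hausdorff and upper box dimensions of its graph. These conclusions can also be reached without reflections. Let $h:[0,1]\to\R$ be any $\alpha$-H\"older function, and let $J=[u,u+2\ell]\subset[0,1]$ with $\ell>0$. Define a continuous function $\tilde h$ by
\[
\tilde h=h\ \text{ outside }(u,u+2\ell),\qquad
\tilde h(u+t)=h(u)+f(t)\ \text{ for }0\le t\le\ell,
\]
and by affine interpolation on $[u+\ell,u+2\ell]$. It consists of at most four $\alpha$-H\"older pieces, so it is $\alpha$-H\"older. It satisfies \eqref{eq:sharp}, since our lower bound used $f$ only near $0$.

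The graph of $\tilde h$ over $J$ is a countable union of rectifiable arcs and points, so it has Hausdorff dimension $1$. Of any two disjoint choices of $J$, at least one leaves outside $J$ a part of $\Graph(h)$ of full Hausdorff dimension. That choice preserves the Hausdorff dimension. Finally, the Assouad spectrum of a bounded set tends to its upper box dimension as $\theta\to0$ \cite[Lemma 3.4.4]{Fraser}. Hence $\Graph(\tilde h)$ has upper box dimension $2-\alpha$, as do the graphs to which the method of \cite{CT} applies.
\end{remark}

\section{Spectra of Sobolev graphs}\label{sec:sobolev}

If $r^\theta\le R$, then $1/R\le(R/r)^{\theta/(1-\theta)}$. For $1\le q\le\infty$ it follows that
\begin{equation}\label{eq:gamma}
\frac Rr\,R^{-1/q}\le\Bigl(\frac Rr\Bigr)^{1+\frac{\theta}{(1-\theta)q}},
\qquad\text{with equality when }R=r^\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sobolev-upper}]
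Let $\bz\in\Graph(f)$ and $0<r^\theta\le R<1$. In Lemma \ref{lem:count}(a), H\"older's inequality gives
\[
\sum_i\osc(f,J_i)\le\int_J|f'|\le(2R)^{1-1/p}\|f'\|_{L^p(I)}.
\]
Since $R^{-1/p}\ge1$, we obtain $N(Q(\bz,R)\cap\Graph(f),r)\lesssim(R/r)R^{-1/p}$. Now apply \eqref{eq:gamma} with $q=p$.
\end{proof}

The extremal function in \cite{CT}, which treats $p>1$, is a zigzag converging to the origin; a similar construction is credited there to Fraser. We also use a zigzag, but we make its teeth equal on each dyadic interval, so that Lemma \ref{lem:count}(b) applies directly.

\begin{proof}[Proof of Theorem \ref{th:sobolev-sharp}]
For $n\ge1$ let $m_n=\lceil2^{n/p}/n^2\rceil$. Put $g(0)=0$ and
\[
g(x)=2^{-n}\dist(2^nm_nx,\Z)\qquad\text{for }2^{-n}\le x\le2^{1-n}.
\]
Over this interval the graph consists of $m_n$ equal teeth of height $2^{-n-1}$ and slopes $\pm m_n$. The function $g$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$, and
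\[
\int_0^1|g'|^p=\sum_{n\ge1}2^{-n}m_n^p\le2^p\sum_{n\ge1}\bigl(2^{-n}+n^{-2p}\bigr)<\infty.
\]
Thus $g\in W^{1,p}([0,1])$.

Fix $0<\theta<p/(p+1)$ and $q>p$. Take $R=2^{-n}$, $r=R^{1/\theta}$ and $\bz=(R,0)\in\Graph(g)$. The rising sides of the $m_n$ teeth over $[R,2R]$ lie in $Q(\bz,R)$ and have height $R/2$. Their mutual distances are at least $R/(2m_n)\ge R^{1+1/p}/4$. This exceeds $r$ for large $n$, because $1+1/p<1/\theta$. For large $n$ we also have $m_n\ge2R^{-1/q}$. Lemma \ref{lem:count}(b) and \eqref{eq:gamma} then give
\[
N(Q(\bz,R)\cap\Graph(g),r)\ge\frac{m_nR}{2r}\ge\frac Rr\,R^{-1/q}
=\Bigl(\frac Rr\Bigr)^{1+\frac{\theta}{(1-\theta)q}}.
\]
Hence $\dim_A^\theta\Graph(g)\ge1+\frac{\theta}{(1-\theta)q}$. Let $q\searrow p$, and use Theorem \ref{th:sobolev-upper} for the reverse inequality.
\end{proof}

\end{document}
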